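# The power–efficiency limit of graded thermoelectric generators

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find the greatest power, and the greatest efficiency at a given power, that a thermoelectric generator can reach when its figure of merit and thermal conductivity are bounded by given functions of temperature. The limit holds for any shape, grading, staging and temperature difference, and a graded leg attains it. For thermal conductance $K$ and $ZT\le z$, the greatest power is

$$2K(1+z)\sqrt{T_HT_C}\left[\cosh\frac{\ell}{2}-\cosh\frac{\ell}{2\sqrt{1+z}}\right],\qquad \ell=\ln\frac{T_H}{T_C}.$$

We also find the globally optimal doping of the narrow-band leg studied by Humphrey and Linke. For their parameters, it adds at least 11–33% to the maximum power of their inhomogeneous design, and no other design can add more than a further 3.2%. A delta-function density of states maximizes the power of a single leg when the lattice conductivity is large, but not when it is small.

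**Background**

The performance of a thermoelectric generator depends on its materials and on how they are arranged along the temperature gradient. Mahan and Sofo showed that a delta-function transport distribution maximizes $ZT$ at fixed spectral weight [1]. Humphrey and Linke showed that such a material is reversible, apart from phonon heat leaks, if it is doped to have a uniform Seebeck coefficient [2]. With finite lattice conductivity, they computed that this doping gives 10% more efficiency and up to 60% more power than homogeneous doping [3]. They did not optimize the profile, and they asked whether a design chosen for efficiency also maximizes power.

For efficiency alone, the limit set by $ZT$ is known. It is reached by an infinite cascade or a self-compatible leg [4,5], and composites cannot exceed the $ZT$ of their best component [6]. Power has been less tractable. Gerstenmaier and Wachutka developed a variational theory of graded devices, and found that maximizing power at given figure of merit and free thermal conductivity is ill-posed unless contact resistances are included [7]. Exact results exist for legs with a uniform Seebeck coefficient [8] and for chains of linear engines in particular working regimes [9]. The optimal boxcar and step distributions apply to elastic conductors [10,11] or homogeneous materials [12].

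Here we bound the thermal conductivity as well as $ZT$, and solve the resulting problem globally. To our knowledge, the sharp finite-power limit for this class of devices has not been obtained before. We then return to the model of [3].

**Model**

A generator has a hot face at $T_H$, a cold face at $T_C<T_H$, and insulated walls. It absorbs heat $Q_H$, rejects $Q_C$, and delivers $P=Q_H-Q_C$ at efficiency $\eta=P/Q_H$. We write $\Delta T=T_H-T_C$.

The materials are locally isotropic and in local equilibrium. Fields are piecewise smooth, with temperature and normal heat flux continuous at interfaces. Ideal leads that carry no heat may tap the current anywhere, so cascades are included. The shape factor is $G=\int|\nabla h|^2dV$, where $h$ is harmonic, equals 0 on the hot face and 1 on the cold face, and has zero normal derivative on the walls. A prism of area $A$ and length $L$ has $G=A/L$.

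Let $\mathbf s$ be the heat flux divided by $T$, and let $\boldsymbol\theta=-\nabla\ln T$. With current density $\mathbf J$, Seebeck coefficient $S$, electrical conductivity $\sigma$ and total thermal conductivity $\kappa_t$, the steady transport equations give

$$\mathbf s=S\mathbf J+\kappa_t\boldsymbol\theta,\qquad \nabla\cdot\mathbf s=\kappa_t|\boldsymbol\theta|^2+\frac{|\mathbf J|^2}{\sigma T}.\tag{1}$$

Fix smooth positive functions $\kappa(T)$ and $z(T)$ on $T>0$, with $z$ bounded, and put $\gamma=\sqrt{1+z}$. We call a generator *admissible* if there are fields $\mathbf y$ and $\kappa_a$ such that

$$\mathbf s=\mathbf y+\kappa_a\boldsymbol\theta,\qquad \nabla\cdot\mathbf s\ge\kappa_a|\boldsymbol\theta|^2+\frac{|\mathbf y|^2}{z\kappa_a},\qquad 0<\kappa_a\le\kappa(T).\tag{2}$$

By Eq. 1, every device with $\kappa_t\le\kappa(T)$ and $ZT\le z(T)$ is admissible: take $\mathbf y=S\mathbf J$ and $\kappa_a=\kappa_t$.

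The *band model* has a constant lattice conductivity $\kappa_{ph}$ and a transport distribution $\Sigma(E)$ that may vary with position. Let $\xi=(E-\mu)/kT$, $g(\xi)=1/[4\cosh^2(\xi/2)]$ and $d\nu=(k/e^2)\Sigma\,dE$. The only constraint is the weight bound $\int d\nu\le N$, which is the normalization of [3] in the narrow-band limit. With $m_n=\int\xi^ng\,d\nu$ and $\bar\xi=m_1/m_0$,

$$\sigma=\frac{e^2m_0}{k^2T},\qquad S=-\frac ke\bar\xi,\qquad \kappa_{el}=m_2-m_0\bar\xi^{\,2},\qquad \kappa_t=\kappa_{ph}+\kappa_{el}.\tag{3}$$

The function $\xi^2g$ is largest at $\pm\xi_*$, where $\xi_*\tanh(\xi_*/2)=2$ and $\xi_*=2.399$. Hence $m_2\le w\equiv N\xi_*^2g(\xi_*)=0.43923N$.

Put $\mathbf j=-k\mathbf J/e$ and $\mathbf y=\bar\xi\,\mathbf j+\kappa_{el}\boldsymbol\theta$. The Cauchy–Schwarz inequality gives $|\mathbf y|^2\le m_2(|\mathbf j|^2/m_0+\kappa_{el}|\boldsymbol\theta|^2)$. Every band-model device is therefore admissible with $\kappa=\kappa_{ph}$ and $z=w/\kappa_{ph}$.

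A *single leg* is a band-model prism of unit area carrying a uniform current:

$$s=j\bar\xi+\kappa_t\theta,\qquad s'=\kappa_t\theta^2+\frac{j^2}{m_0},\qquad \int_0^L\theta\,dx=\ell.\tag{4}$$

Reflecting $\xi$ if necessary, we take $j\ge0$. A *delta leg* has $\nu$ concentrated at one value $\xi(x)$, which is set by the doping. It has $\kappa_{el}=0$ and $m_0\le Ng(\xi)$.

**Analytical Technique**

We maximize $\alpha Q_H-Q_C=P-(1-\alpha)Q_H$. The choice $\alpha=1$ gives maximum power. If $\alpha<1$ and the maximum is $\Phi\ge0$, every device with $P>\Phi$ has $\eta\le(1-\alpha)P/(P-\Phi)$. The maximizer is then the most efficient device among those delivering at least its power.

Two inequalities are needed. Both come from weighting the entropy balance.

For the first, let $\varphi>0$ be any Lipschitz function equal to $\varphi_H=\sqrt{\alpha T_H}$ on the hot face and $\sqrt{T_C}$ on the cold face. Introduce coordinates on the $(\varphi,T)$ quadrant,

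$$u=\ln\frac{\varphi_H}{\varphi}-\int_T^{T_H}\frac{dT'}{(\gamma+1)T'},\qquad v=\ln\frac{\varphi_H}{\varphi}+\int_T^{T_H}\frac{dT'}{(\gamma-1)T'}.\tag{5}$$

Since $z$ is bounded, they cover the whole $(u,v)$ plane. Lines of constant $T$ are the diagonals $v-u=\text{const}$. Put $W(u,v)=z\kappa\varphi^2$.

The divergence theorem gives $\alpha Q_H-Q_C=-\int\nabla\cdot(\varphi^2\mathbf s)\,dV$. Inserting Eq. 2 and completing the square in $\mathbf y$,

$$\begin{aligned}\alpha Q_H-Q_C&\le\int\kappa_a\left[z|\nabla\varphi|^2-2\varphi\nabla\varphi\cdot\boldsymbol\theta-\varphi^2|\boldsymbol\theta|^2\right]dV\\&=\int\frac{\kappa_a}{\kappa}\,W\,\nabla u\cdot\nabla v\,dV.\end{aligned}\tag{6}$$

Equality holds if the entropy inequality in Eq. 2 is an equality and $\mathbf y=-z\kappa_a\nabla\ln\varphi$.

The second inequality applies to single legs. Choose $\Lambda(x)>0$ with $\Lambda(0)=\alpha T_H$, $\Lambda(L)=T_C$ and $p\equiv-\Lambda'/2\Lambda>0$. Choose a constant $B$, set $b=B/2\Lambda$, and choose $c(x)$ with $\int\Lambda pc\,dx=0$. Eq. 4 then gives

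$$\begin{aligned}\alpha Q_H-Q_C+B\ell&=\int\Lambda\left[2jp(\bar\xi-c)-\frac{j^2}{m_0}+2(p\kappa_t+b)\theta-\kappa_t\theta^2\right]dx\\&\le\int\Lambda\left[p^2m_0(\bar\xi-c)_+^2+\frac{(p\kappa_t+b)^2}{\kappa_t}\right]dx,\end{aligned}\tag{7}$$

where $a_+=\max(a,0)$. For a delta leg, $m_0(\bar\xi-c)_+^2\le NH(c)$, with $H(c)=\max_\xi g(\xi)(\xi-c)_+^2$. The function being maximized is log-concave on $\xi>c$. Its unique maximizer $\xi>0$ satisfies

$$c=\xi-2\coth(\xi/2),\qquad H(c)=1/\sinh^2(\xi/2).\tag{8}$$

Thus $H$ is smooth, $H'<0$ and $NH(0)=w$.

**Results**

***The limit for arbitrary devices.*** Define

$$\alpha_0=\exp\left(-\int_{T_C}^{T_H}\frac{\gamma-1}{\gamma+1}\frac{dT}{T}\right).$$

In the coordinates of Eq. 5, the hot face maps to $(0,0)$. The cold face maps to a point $(u_C,v_C)$ with $u_C=\frac12\ln(\alpha/\alpha_0)$ and $v_C>u_C$. For $\alpha\ge\alpha_0$, let

$$d(\alpha)=\sup\int\sqrt{W\,du\,dv},\tag{9}$$

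taken over paths from $(0,0)$ to $(u_C,v_C)$ along which neither coordinate decreases. This is the Lorentzian distance in the metric $W\,du\,dv$.

**Result 1.** *Every admissible generator satisfies*

$$\alpha Q_H-Q_C\le G\,d(\alpha)^2\qquad\text{for all }\alpha\ge\alpha_0.\tag{10}$$

*For each $\alpha$, equality is attained by a prism with $\kappa_t=\kappa(T)$, $ZT=z(T)$ and a graded Seebeck coefficient.*

*Proof.* We construct a weight $\varphi$ adapted to the device's own temperature field. The construction borrows the "steep functions" of Lorentzian geometry [13].

Fix $\delta>0$. Let $D_0(u,v)$ be the supremum in Eq. 9 for paths from $(-\delta,-\delta)$ to $(u,v)$, and set $D_0=0$ outside the quadrant $u,v>-\delta$. By Cauchy–Schwarz, the part of a path in a horizontal or vertical strip of width $r$ contributes $O(\sqrt r)$, uniformly on bounded sets. Hence $D_0$ is continuous, and $D_0(u_C,v_C)\to d$ as $\delta\to0$.

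Inside the quadrant, appending a straight segment with increments $t_1,t_2\ge0$ increases $D_0$ by at least $\sqrt{t_1t_2\min W}$, with the minimum taken along the segment. Let $D$ be the average of $D_0$ against a smooth nonnegative kernel of radius $r$. At points of the quadrant farther than $r$ from its edges,

$$t_1D_u+t_2D_v\ge\sqrt{t_1t_2W_r}\quad\text{for all }t_1,t_2\ge0,$$

where $W_r$ is the minimum of $W$ within distance $r$. It follows that $D_u,D_v>0$ and $4D_uD_v\ge W_r$.

The temperatures in the device fill a compact interval, which corresponds to a diagonal strip. Let $\mathcal R$ be the part of this strip where $D(0,0)\le D\le D(u_C,v_C)$. The function $D_0$ vanishes on the edges of the quadrant and is positive at the origin. Beyond $(u_C+1,v_C+1)$ it exceeds $D_0(u_C,v_C)$ by a fixed amount. So, for all small $r$, the set $\mathcal R$ lies in a fixed compact subset of the open quadrant, and $W\le(1+\delta)W_r$ on it. Moreover, each diagonal of the strip crosses each level of $D$ in $\mathcal R$ exactly once.

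The equation

$$D(u,v)=D(0,0)+h\,\Delta D,\qquad \Delta D=D(u_C,v_C)-D(0,0),$$

therefore defines $\varphi$ as a smooth function of $h\in[0,1]$ and $T$, with the required boundary values. For this weight,

$$\frac{\kappa_a}{\kappa}W\,\nabla u\cdot\nabla v\le4(1+\delta)D_uD_v(\nabla u\cdot\nabla v)_+\le(1+\delta)\,|D_u\nabla u+D_v\nabla v|^2.$$

The last expression equals $(1+\delta)(\Delta D)^2|\nabla h|^2$. Insert this in Eq. 6, and let $r\to0$ and then $\delta\to0$. This proves Eq. 10.

For equality, we use the Avez–Seifert theorem: in a globally hyperbolic spacetime, two causally related points are joined by a causal geodesic of maximal length [14]. Our metric is conformal to the Minkowski plane, so the theorem applies.

Parametrize this geodesic affinely by $x\in[0,L]$. It makes $\int Wu'v'\,dx$ stationary, with value $d^2/L$. By Eq. 6, the Euler–Lagrange equation for $\varphi$ is

$$(z\kappa\varphi'-\kappa\varphi\theta)'=-\kappa\varphi'\theta-\kappa\varphi\theta^2.$$

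With $y=-z\kappa\varphi'/\varphi$ and $s=y+\kappa\theta$, this becomes $s'=\kappa\theta^2+y^2/(z\kappa)$. Also $y>0$, because $-2\gamma\varphi'/\varphi=(\gamma+1)u'+(\gamma-1)v'$. Choose any $J\ne0$, and set $S=y/J$ and $\sigma=z\kappa/(S^2T)$. Then Eq. 1 holds, and Eq. 6 is an equality. ∎

Since $d(\alpha_0)=0$, one end of this family is the known limit $\eta\le1-\alpha_0$ [4,5]. The rest of the family gives the limit at higher power.

***Closed forms.*** Suppose $z$ is constant and $\kappa=\kappa_H(T/T_H)^n$. Then

$$W=z\kappa_H\alpha T_H\,e^{-a_1u-a_2v},\qquad a_{1,2}=1\pm\frac{2-nz}{2\gamma},$$

and $v_C=u_C+2\gamma\ell/z$. Cauchy–Schwarz applied to Eq. 9 gives

$$d^2=z\kappa_H\alpha T_H\,\frac{1-e^{-a_1u_C}}{a_1}\,\frac{1-e^{-a_2v_C}}{a_2}.\tag{11}$$

The maximizing path has $X_1=e^{-a_1u}$ and $X_2=e^{-a_2v}$ linear in $x$. A vanishing exponent is understood as a limit.

For constant $\kappa$, put $K=G\kappa$ and $\chi=(\ell-\ln\alpha)/2\gamma$. Eqs. 10 and 11 become

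$$\alpha Q_H-Q_C\le K\gamma^2\left[\alpha T_H+T_C-2\sqrt{\alpha T_HT_C}\,\cosh\chi\right].\tag{12}$$

In the optimal leg, $X_{1,2}$ run linearly from 1 to $e^{\pm\chi}\sqrt{T_C/\alpha T_H}$, and

$$T=T_HX_2^{(\gamma+1)/2}X_1^{-(\gamma-1)/2},\qquad SJ=-\tfrac12z\kappa\,(\ln X_1X_2)'.$$

Evaluating $Ts$ at the two ends gives the frontier, for $\alpha_0\le\alpha\le1$:

$$\begin{aligned}Q_H&=K\gamma^2\left[T_H-\sqrt{T_HT_C/\alpha}\,\left(\cosh\chi-\gamma^{-1}\sinh\chi\right)\right],\\Q_C&=K\gamma^2\left[\sqrt{\alpha T_HT_C}\,\left(\cosh\chi+\gamma^{-1}\sinh\chi\right)-T_C\right].\end{aligned}\tag{13}$$

At $\alpha=1$,

$$P_{\max}=2K(1+z)\sqrt{T_HT_C}\left[\cosh\frac\ell2-\cosh\frac{\ell}{2\gamma}\right].\tag{14}$$

For small $\Delta T$ this reduces to the familiar $Kz\Delta T^2/4T$. For large $z$ it is asymptotic to the Curzon–Ahlborn power $K(1+z)(\sqrt{T_H}-\sqrt{T_C})^2$ [15].

In the band model, Eq. 13 is attained by a continuous cascade of delta-function material with $\xi=\xi_*$ and $j=y/\xi_*$.

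***Optimal doping of a single leg.*** A single leg cannot vary its current, so it needs a separate solution. Put $\varepsilon=\kappa_{ph}/N$. For $\lambda\ge0$, define

$$V(\xi)=\sinh^2\xi+\frac2\varepsilon(1+\cosh\xi),\qquad \beta(\xi)=\sqrt{\lambda^2+V}-\lambda.\tag{15}$$

Consider the delta leg of full weight $N$ with

$$\frac{d\xi}{dx}=\frac jN\,\frac{\varepsilon(V+\beta^2)}{1+\varepsilon\cosh\xi},\qquad \theta=\frac jN(\sinh\xi+\beta).\tag{16}$$

Its end values $\xi_H$ and $\xi_C$ are fixed by

$$\int_0^L\theta\,dx=\ell,\qquad \int_0^L\frac{M(\xi)}{\beta}\,dx=0,\qquad M=\xi\sinh\xi-2-2\cosh\xi.\tag{17}$$

Written as integrals over $\xi$, these conditions do not involve $j$. The current is then fixed by the length $L$.

**Result 2.** *For each $\lambda\ge0$, Eqs. 16 and 17 have a unique solution with $0<\xi_H<\xi_*<\xi_C$. Among all delta legs with $j\ge0$, it is the unique maximizer of $\alpha Q_H-Q_C$ for $\alpha=e^{-\ell}\beta(\xi_C)/\beta(\xi_H)$. As $\lambda$ increases from 0 to a finite value, these legs trace the whole delta-leg frontier, from maximum efficiency to maximum power.*

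*Proof.* From $\beta^2+2\lambda\beta=V$ and Eq. 16, $\beta'=2(j/N)\beta\sinh\xi$. Differentiating $s=j[\xi+\varepsilon(\sinh\xi+\beta)]$ then verifies Eq. 4 and gives

$$\left(\frac s\beta\right)'=-\frac{2j^2}{N}\left(\frac M\beta+\varepsilon\lambda\right).\tag{18}$$

For existence, note that $s/\beta=j[\varepsilon+(\xi+\varepsilon\sinh\xi)/\beta]$ is larger at every $\xi>0$ than at $\xi=0$. By Eq. 18, the integral of $M/\beta$ starting from $\xi=0$ is negative. On $\xi>0$, the function $M$ changes sign only at $\xi_*$. Each $\xi_C>\xi_*$ therefore has a unique $\xi_H\in(0,\xi_*)$ satisfying the second condition in Eq. 17, and $\xi_H$ falls as $\xi_C$ rises.

Thus $\int\theta\,dx$ increases continuously from zero with $\xi_C$. Since $\beta/\sqrt V$ is nondecreasing in $V$,

$$\int\theta\,dx\ge\frac12\ln\frac{\beta(\xi_C)}{\beta(\xi_H)}\ge\frac14\ln\frac{V(\xi_C)}{V(\xi_H)}.\tag{19}$$

The integral is therefore unbounded and equals $\ell$ exactly once. The solution depends continuously on $\lambda$.

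For optimality, take $\Lambda=T_C\,\beta(\xi_C)/\beta$ in Eq. 7, so that $p=(j/N)\sinh\xi$. Take $b=\varepsilon j\beta$, which makes $B$ constant, and $c=\xi-2\coth(\xi/2)$. Since $c\sinh\xi=M$, Eq. 17 gives $\int\Lambda pc\,dx=0$. Every competing delta leg then satisfies

$$\alpha Q_H-Q_C+B\ell\le\int\Lambda\left[p^2NH(c)+\frac{(p\kappa_{ph}+b)^2}{\kappa_{ph}}\right]dx.$$

By Eq. 8, equality requires full weight, the same $\xi(x)$, $\theta=p+b/\kappa_{ph}$, and current $Ng(\xi)p(\xi-c)=j$. Our leg, and no other, meets these conditions.

It remains to find the range of $\alpha$. We have

$$\ln\alpha=\frac jN\int(\sinh\xi-\beta)\,dx=\ell-\frac{2j}N\int\beta\,dx.\tag{20}$$

At $\lambda=0$, $\beta>\sinh\xi$, so $\alpha<1$. Eq. 18 gives $\alpha Q_H-Q_C=0$ there, so this leg has the maximum efficiency $1-\alpha$. As $\lambda\to\infty$, Eq. 19 keeps $\xi_C$ bounded, while $\beta\le V/2\lambda\to0$. Writing the last integral in Eq. 20 over $\xi$ shows that $\ln\alpha\to\ell>0$. Hence $\alpha$ first reaches 1 at a finite $\lambda$, and every intermediate power occurs on the way. ∎

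The optimal $|S|$ increases strictly towards the cold end. At any positive $\kappa_{ph}$, the uniform-$S$ doping of [3] is therefore optimal neither for power nor for efficiency.

***Size of the improvement.*** For uniform $\xi$, Eq. 4 gives $T''=-(\omega/L)^2T$, where $\omega=jL/\sqrt{\kappa_{ph}Ng(\xi)}$. Positivity of $T$ requires $\omega<\pi$. The power is $j\xi\Delta T+\kappa_{ph}\int T''dx$, and at fixed $\omega$ it is largest for $\xi=\xi_*$. The best uniform-$S$ leg thus delivers

$$P_S=\frac{\kappa_{ph}}L\max_{0<\omega<\pi}\omega\left[\sqrt z\,\Delta T-(T_H+T_C)\tan\frac\omega2\right].\tag{21}$$

A simple trial profile bounds the optimum from below. Let both $T$ and the occupation $f=1/(1+e^\xi)$ be linear in $x$, with $j=N(f_H-f_C)/L$. This solves Eq. 4 for every $\kappa_{ph}$ and gives

$$P=\frac NL(f_H-f_C)(T_H\xi_H-T_C\xi_C),\tag{22}$$

which has the form of the power of a single-level engine [16].

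We take $T_H=800$ K, $T_C=300$ K, $\xi_H=1.92$ and $\xi_C=3.08$. The normalization of [3] is $\sigma=5\times10^5\ \Omega^{-1}\mathrm m^{-1}$ at $\xi=0$. Applied at the hot end, it gives $w=5.22\ \mathrm{W\,m^{-1}K^{-1}}$. The table evaluates the three formulas, listing $PL/w$ in kelvin.

| $\kappa_{ph}$ (W m⁻¹K⁻¹) | $z$ | Uniform $S$, Eq. 21 | Trial profile, Eq. 22 | Any device, Eq. 14 | Gain of trial over uniform $S$ |
|---|---|---|---|---|---|
| 0.2 | 26.1 | 87.9 | 116.9 | 120.3 | 33% |
| 0.5 | 10.4 | 99.5 | 116.9 | 120.4 | 18% |
| 1.0 | 5.22 | 105.3 | 116.9 | 120.6 | 11% |

The optimum of Result 2 lies between the fourth and fifth columns. No density of states, doping or staging, in any shape with the same $G$, can exceed it by more than 3.2%.

The advantage over uniform $S$ is unbounded as $\kappa_{ph}\to0$. Indeed $P_S\le\pi\Delta T\sqrt{w\kappa_{ph}}/L\to0$, whereas Eq. 22 is independent of $\kappa_{ph}$.

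***Is the delta function optimal for power?*** For cascades, we have seen that it is. For single legs, the answer depends on the lattice.

**Result 3.** *Fix $N$, $L$ and $T_H>T_C$.*

*(a) If $\kappa_{ph}$ is large enough, the frontier of Result 2 is optimal among single legs with arbitrary transport distributions.*

*(b) If $\kappa_{ph}$ is small enough, some single leg delivers more power than every delta leg. As $\kappa_{ph}\to0$, the supremum of the power over single legs tends to $P_0=(w/L)(\sqrt{T_H}-\sqrt{T_C})^2$.*

*Proof of (a).* Use the multipliers of Result 2 in Eq. 7, and let $\xi$ denote the optimal profile. Any competitor has $\kappa_t\le(1+z)\kappa_{ph}$. Its electronic conductivity therefore raises $(p\kappa_t+b)^2/\kappa_t$ by at most $p^2\tau\kappa_{el}$, where

$$\tau=\left[1-\frac{\beta^2}{(1+z)\sinh^2\xi}\right]_+\le1.$$

It suffices to show that

$$\tau\kappa_{el}+m_0(\bar\xi-c)_+^2\le NH(c).\tag{23}$$

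If $c\le0$, the left side is at most $\int(\xi'-c)^2g(\xi')\,d\nu(\xi')$. This is at most $NH(c)$ because $g$ is even.

If $c>0$, put $\rho=\sqrt{m_2/m_0}$. The function $1/g(\sqrt t)=2+2\cosh\sqrt t$ is convex in $t$, so Jensen's inequality gives $m_0\le Ng(\rho)$. The left side of Eq. 23 is $m_0[\tau(\rho^2-\bar\xi^2)+(\bar\xi-c)_+^2]$. For $\bar\xi\le c$, it is at most $\tau w$. For $c\le\bar\xi\le\rho$, it is convex in $\bar\xi$, with end values at most $\tau w$ and $NH(c)$. Eq. 23 thus holds whenever $\tau w\le NH(c)$.

Now let $\kappa_{ph}\to\infty$, so that $\varepsilon\to\infty$ and $z\to0$. Eq. 19 confines $\xi$ to a fixed compact subset of $(0,\infty)$, so $H(c)$ is bounded below. Since $\alpha\le1$, Eq. 20 gives a point where $\beta\ge\sinh\xi$. At that point $2\lambda\beta\le2(1+\cosh\xi)/\varepsilon$, so $\lambda=O(1/\varepsilon)$. Consequently $\beta/\sinh\xi\to1$ and $\tau\to0$, uniformly along the frontier. This proves (a).

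*Proof of (b).* In Eq. 7, take $\alpha=1$, $B=0$ and $\Lambda=\varphi^2$, with $\varphi$ linear in $x$. Take $c=\delta(\tilde\varphi-\varphi)$, where $\tilde\varphi=\int\varphi^2dx/\int\varphi\,dx$. Then $\int\Lambda pc\,dx=0$ and $\int c\,dx>0$. Because $H'(0)<0$, a small fixed $\delta>0$ makes the mean of $NH(c)$ equal to some $w_1<w$, independent of $\kappa_{ph}$. Every delta leg therefore has

$$P\le\frac{w_1+\kappa_{ph}}{w}\,P_0.\tag{24}$$

Now build a leg from two segments, with a small fixed $j>0$ and $s(0)=(w/L)(1-\sqrt{T_C/T_H})$. The hot segment has half its weight at each of $\pm\xi_*$. In it, $\bar\xi=0$, $\kappa_{el}=w$ and

$$s'=\frac{s^2}{\kappa_{ph}+w}+\frac{j^2}{Ng(\xi_*)}.$$

The solution stays finite on $[0,L]$ for small $j$, since $s(0)L/w<1$.

The cold segment has thickness $L\sqrt{\kappa_{ph}/w}$ and a delta-function distribution. In it, hold $\theta$ at the constant value that makes the total $\int\theta\,dx$ equal to $\ell$, by choosing the doping $\xi=(s-\kappa_{ph}\theta)/j$. As $\kappa_{ph}\to0$, we have $\theta=O(\kappa_{ph}^{-1/2})$, and $\xi$ stays bounded. By Eq. 4, $s$ changes by only $O(\sqrt{\kappa_{ph}})$ across this segment.

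Letting $\kappa_{ph}\to0$ and then $j\to0$ gives

$$s(L)\to\frac{s(0)}{1-s(0)L/w}=s(0)\sqrt{T_H/T_C},\qquad P=T_Hs(0)-T_Cs(L)\to P_0.$$

This exceeds the bound in Eq. 24 for small $\kappa_{ph}$. Eq. 14 also tends to $P_0$, so no leg has a larger limit. ∎

**Discussion**

Result 1 extends the classical efficiency limit to the full trade-off with power. It requires neither a one-dimensional device nor a monotone temperature profile. Constrictions, composites and staging cannot improve on a suitably graded straight leg with the same shape factor and material bounds.

Eq. 21 accounts for a trend reported in [3], that maximum power rises with lattice conductivity. With uniform $S$ there is no Thomson effect, so the lattice must conduct all the Joule heat to the ends. A poorly conducting lattice lets the interior heat up and become more resistive. In the trial profile of Eq. 22, the Thomson effect absorbs the Joule heat locally and this penalty disappears.

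The design in Result 3(b) carries heat through a two-peak conductor and converts it in a thin layer. It is related to the enhancement of power factors in composites found by Bergman and Fel [17]. We have not located the lattice conductivity at which the delta function stops being optimal. The table shows that any gain from abandoning it is small for the parameters of [3].

All of these results assume local equilibrium, which fails in layers thinner than the inelastic scattering length. Attaining Eq. 10 also requires ideal contacts and freedom to grade $S$ at the stated $ZT$. When the material bounds depend on temperature, the optimal profile may leave the interval $[T_C,T_H]$. Restricting the Seebeck coefficient or the allowed temperatures can only lower the attainable power, so Eq. 10 remains an upper bound under those restrictions.
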